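# Higgs Mass Bounds for Arbitrary Soft Supersymmetry Breaking

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A stable vacuum requires the higgs boson of the Standard Model (SM) to be heavy, while supersymmetry (susy) requires it to be light. The susy upper limit has so far been obtained from benchmark points, scans and special cases. We prove a matrix inequality that bounds the one-loop correction for all soft terms at once, with any flavour mixing, any phases and trilinear couplings of any size. We find that

(i) in the Minimal Susy Standard Model (MSSM), the top and squark loops add at most $(3m_t^4/4\pi^2v^2)[\ln(M^2/m_t^2)+3]$ to $m_h^2$, where $M$ is the mass of the heaviest up-type squark and no expansion in $v/M$ is made;

(ii) the constant 3 is optimal, and for $v\ll M$ only flavour-conserving maximal mixing attains it;

(iii) analogous limits hold for any additional scalars and fermions;

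(iv) with complete one-loop matching and two-loop running, every MSSM with mass parameters between $1/3$ and 1 TeV has $m_h\le124.8$ GeV, which is 3.5 GeV below the SM stability bound.

The inequalities are exact at one loop. The number in (iv) is subject to higher-order corrections, which we discuss.

## 1 Introduction

The higgs self-coupling is free in the SM and calculable in the MSSM. Díaz, ter Veldhuis and Weiler [1] argued that, for a heavy top quark, the SM lower bound on the higgs mass lies above the MSSM upper bound. They obtained the latter with degenerate 1 TeV squarks and three choices of squark mixing.

The prediction at a given point of parameter space has since advanced from the one-loop results [2] to resummed calculations with two- and three-loop thresholds [3–5]. An upper limit also requires a maximization over about a hundred soft parameters. The usual practice is to adopt "maximal mixing", with stops of common mass $M$ and $|X_t|=\sqrt6M$, or to scan a flavour-conserving subspace [6].

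This leaves open whether the limit is a limit. Flavour-violating trilinears can raise $m_h$ by 13–14 GeV at zero stop mixing [7]. Brignole [8], in the work closest to ours, studied three trilinears in the stop–scharm sector. He found that maximal mixing is the maximum for degenerate squarks, but ceases to be so when the scharms are about three times heavier than the stops. Two-loop effects of flavour violation have been studied numerically [9]. We know of no earlier bound for general mass matrices.

Here we show that *the mass of the heaviest scalar and the dimensionless couplings suffice to bound the scalar loops, whatever the remaining parameters are.* One ingredient is a case of a trace inequality of Heinävaara [10]. The new step is a change of matrix variable that reduces the higgs mass problem to that inequality.

We collect the SM input in §2 and prove the bound in §3. Fermion loops and extended models are treated in §4. The electroweak terms needed for resummation are bounded in §5. We compare the SM and the MSSM in §6 and conclude in §7.

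## 2 The vacuum stability bound in the Standard Model

We write $V=\frac\lambda2(|H|^2-v^2)^2$ with $v=174$ GeV. Stability up to the Planck scale requires [11]

$$
m_h>129.6+2.0\,(M_t-173.34)-0.5\,\frac{\alpha_s-0.1184}{0.0007}\pm0.3, \tag{1}
$$

with masses in GeV. For the pole mass $M_t=172.5$ GeV and $\alpha_s(M_Z)=0.1179$, which we use throughout, the bound is 128.3 GeV.

We also need the SM couplings at the susy scale. The first column below is taken from ref. [12], for $m_h=125.25$ GeV. The others follow from the two-loop renormalization group equations [11], integrated by hand with Simpson's rule on the nodes shown.

| $Q$ (GeV) | 200 | 447 | 1000 | 1732 | 3000 |
|---|---|---|---|---|---|
| $g_3^2$ | 1.3283 | 1.2102 | 1.1117 | 1.0532 | 1.0007 |
| $g^2$ | 0.4184 | 0.4130 | 0.4077 | 0.4042 | 0.4007 |
| $g'^2$ | 0.1288 | 0.1300 | 0.1312 | 0.1320 | 0.1329 |
| $y_t^2$ | 0.8534 | 0.7830 | 0.7238 | 0.6885 | 0.6565 |
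| $\lambda$ | 0.2471 | 0.2186 | 0.1942 | 0.1793 | 0.1657 |
| $-d\lambda/d\ln Q$ | 0.0382 | 0.0327 | 0.0283 | 0.0259 | 0.0237 |

Ref. [12] also gives $d\lambda/dm_h=0.00416$ GeV$^{-1}$ at 200 GeV. The linearized running multiplies this by 1.118 at 1 TeV and by 1.188 at 3 TeV, so

$$
\begin{aligned}
\lambda(1\text{ TeV})&=0.1942+0.00465\,(m_h-125.25),\\
\lambda(3\text{ TeV})&=0.1657+0.00494\,(m_h-125.25).
\end{aligned} \tag{2}
$$

## 3 The lightest higgs in the MSSM

Multiply all doublet vevs by $h/v$, hold any singlet vevs fixed, and put $\rho=h^2$. The lowest eigenvalue of a mass matrix cannot exceed a diagonal entry. Since $\partial_\rho V=0$ in the vacuum, the lightest higgs mass obtained from the effective potential obeys

$$
m_h^2\le2v^2\,\partial_\rho^2V\big|_{h=v}. \tag{3}
$$

This holds for any $m_A$ and $\tan\beta$, with or without CP violation.

In a renormalizable theory the scalar mass-squared matrix along this ray is

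$$
C=A+hX+h^2K,
$$

with $A$, $X$ and $K$ Hermitian. They contain the masses, the trilinear couplings and the quartic couplings, respectively.

Let $\sigma$ be $+1$ on fields of integer weak isospin and $-1$ on the others. For any matrix $N$, define its even and odd parts by $N^{e,o}=\frac12(N\pm\sigma N\sigma)$. These are orthogonal in the norm $\|N\|^2=\mathrm{tr}\,N^\dagger N$. The gauge transformation $-1\in SU(2)$ reverses $h$, so $A$ and $K$ are even and $X$ is odd.

Complex scalars contribute $\mathrm{tr}f(C)/32\pi^2$ to $V$, where $f(a)=a^2[\ln(a/Q^2)-\frac32]$. Real scalars contribute half as much. The contribution of complex scalars to $\partial_\rho^2V$ is thus $\Lambda/16\pi^2$, with

$$
\Lambda=\tfrac12\,\partial_\rho^2\,\mathrm{tr}f(C).
$$

Our main result is the following. *If the eigenvalues of $C$ at a given $h$ lie in $(0,M^2]$, then at that $h$*

$$
\boxed{\;\Lambda\le\mathrm{tr}K^2\,\ln\frac{M^2}{Q^2}+3\,\mathrm{tr}K_+^2\;} \tag{4}
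$$

*where $K_+$ is $K$ with its negative eigenvalues replaced by zero.* The size of the matrices is arbitrary, and they need not commute.

In the MSSM, $K$ contains no soft parameter. If we keep only $y_t=m_t/v$ in $K$, it has six eigenvalues $y_t^2$, counting colour, and the rest vanish. Down squarks and sleptons then have $K=0$ and cannot raise the mass. Adding the tree-level term and the top loop to eq. (4) gives

$$
m_h^2\le M_Z^2\cos^22\beta+\frac{3m_t^4}{4\pi^2v^2}\left(\ln\frac{M^2}{m_t^2}+3\right), \tag{5}
$$

where $M$ is the largest of the six up-squark masses.

We prove eq. (4) in three steps. The $Q$ dependence of $\Lambda$ is exactly that of the logarithm in (4), so we set $Q=M=1$. We work in an eigenbasis of $C$, with eigenvalues $a_i$. Divided differences are denoted by $u[a,b]=(u(a)-u(b))/(a-b)$, with $u[a,a]=u'(a)$. For a function $G$ with $G'=u$, second-order perturbation theory gives

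$$
\partial_\rho^2\,\mathrm{tr}\,G(C)=\sum_{ij}u[a_i,a_j]\,|\dot C_{ij}|^2-\frac{\mathrm{tr}[u(C)C^o]}{4\rho^2},
\qquad \dot C=K+\frac{C^o}{2\rho}. \tag{6}
$$

**First step: a trace inequality.** *Let $C$ be any Hermitian matrix, and let $u'$ be convex and Lipschitz on a closed interval containing its spectrum. Then*

$$
\Gamma_u(C)\equiv\sum_{ij}u[a_i,a_j]\,|C^o_{ij}|^2-\mathrm{tr}[u(C)C^o]\ge0. \tag{7}
$$

This can be deduced from Heinävaara's theorem that $t\mapsto\mathrm{tr}\,G(A+tX)$ has a non-negative fourth derivative whenever $G$ does [10]. We give a direct proof.

From $(\sigma C^o)_{ij}=\frac12\sigma_{ij}(a_j-a_i)$ and $\sum_j|\sigma_{ij}|^2=1$ we have

$$
\mathrm{tr}[u(C)C^o]=\tfrac14\sum_{ij}|\sigma_{ij}|^2\,(u(a_i)-u(a_j))(a_i-a_j),
$$

and hence

$$
\Gamma_u=\sum_{ij}u[a_i,a_j]\left(|C^o_{ij}|^2-|(\sigma C^o)_{ij}|^2\right).
$$

Because $\sigma$ is unitary and anticommutes with $C^o$, the matrices $C^o$ and $\sigma C^o$ have the same row norms and the same column norms. Any part of $u[a_i,a_j]$ of the form $r_i+r_j$ therefore drops out. In particular, $\Gamma_u=0$ for quadratic $u$.

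By Taylor's formula, $u$ is a quadratic plus $\frac14\int(a-t)|a-t|\,d\nu(t)$, where $\nu=u'''$ is a positive measure. The shift $C\to C-t$ does not change $C^o$, so it suffices to treat $u=a|a|$. Write

$$
C=\begin{pmatrix}p&0\\0&-q\end{pmatrix},\qquad
\sigma=\begin{pmatrix}\sigma_1&E\\E^\dagger&\sigma_2\end{pmatrix},
$$

with $p\ge0$ and $q>0$ diagonal. The divided difference is $|a_i|+|a_j|$ within a block, and $p_i+q_j-2p_iq_j/(p_i+q_j)$ between blocks. Thus

$$
\Gamma_u=\sum_{ij}\frac{p_iq_j}{p_i+q_j}\Big[(p_i+q_j)^2|E_{ij}|^2-|(\sigma_1pE-Eq\sigma_2)_{ij}|^2\Big].
$$

The Cauchy–Schwarz inequality gives $\frac{p_iq_j}{p_i+q_j}|z-z'|^2\le q_j|z|^2+p_i|z'|^2$. The blocks $\sigma_{1,2}$ have operator norm at most one, so the subtracted sum is at most

$$
\|\sigma_1pEq^{1/2}\|^2+\|p^{1/2}Eq\sigma_2\|^2\le\sum_{ij}p_iq_j(p_i+q_j)|E_{ij}|^2 .
$$

This proves (7).

**Second step: a change of variable.** Define

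$$
\phi(a)=4a-a\ln a,\qquad B=\phi(C),\qquad w_{ij}=\phi[a_i,a_j].
$$

On $(0,1]$ we have $\phi'=3-\ln a\ge3$. Hence $w_{ij}\ge3$, and $\phi$ has an inverse $\psi$ on $(0,4]$. Put $Z=B^o/2\rho$ and $R_{ij}=Z_{ij}/w_{ij}$. The orthogonality of even and odd matrices gives

$$
\frac{\mathrm{tr}[\phi(C)C^o]}{4\rho^2}=\mathrm{tr}(Z\dot C)=\frac{\mathrm{tr}[\psi(B)B^o]}{4\rho^2}.
$$

Apply eq. (6) to $G=\frac32a^2-\frac12f$, for which $G'=\phi$, and complete the square:

$$
\begin{aligned}
3\,\mathrm{tr}K^2-\Lambda&=\sum w_{ij}|\dot C_{ij}|^2-\mathrm{tr}(Z\dot C)\\
&=\sum w_{ij}|(\dot C-R)_{ij}|^2+\mathrm{tr}(Z\dot C)-\sum\frac{|Z_{ij}|^2}{w_{ij}}.
\end{aligned}
$$

Now $1/w_{ij}$ is the divided difference of $\psi$ at the eigenvalues of $B$. We therefore have the identity

$$
3\,\mathrm{tr}K^2-\Lambda=\sum_{ij}w_{ij}|(\dot C-R)_{ij}|^2-\frac{\Gamma_\psi(B)}{4\rho^2}. \tag{8}
$$

At $b=\phi(a)$,

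$$
\psi'''(b)=\frac{3\phi''^2-\phi'\phi'''}{\phi'^5}=\frac{\ln a}{a^2(3-\ln a)^5}. \tag{9}
$$

This is non-positive for $a\le1$, which is where the constant 3 is needed. Applying (7) to $-\psi$ gives $\Gamma_\psi(B)\le0$. In the sum in (8), we use $w_{ij}\ge3$ and then discard the odd part of $\dot C-R$. With $U\equiv R^e$, the result is

$$
\Lambda\le3\,\mathrm{tr}K^2-3\|K-U\|^2=6\,\mathrm{tr}(KU)-3\,\mathrm{tr}\,U^2. \tag{10}
$$

This already proves (4) for $K\ge0$, and with it eq. (5).

**Third step: $U\ge0$.** D-terms give $K$ negative eigenvalues, and to handle them we show that $\psi$ is operator convex. We have $\psi(b)/b=1/\omega$, where $\omega=4-\ln a$ solves

$$
\omega=t+\ln\omega,\qquad t=4-\ln b .
$$

For $0<b<e^3$, this root is the increasing limit of the sequence $\omega_0=t$, $\omega_{n+1}=t+\ln\omega_n$. The logarithm is operator monotone, so $\omega$ is an operator monotone function of $t>1$. The maps $b\mapsto t$ and $\omega\mapsto1/\omega$ both reverse the operator order. Hence $\psi(b)/b$ is operator monotone.

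A continuous function with $\psi(0)=0$ is operator convex on $[0,b_0)$ if and only if $\psi(b)/b$ is operator monotone on $(0,b_0)$ [13]. It follows that $\gamma(s)=\psi(B^e+sB^o)$ is a convex matrix function on $[-1,1]$.

First-order perturbation theory gives $R=\gamma'(1)/2\rho$. Conjugation by $\sigma$ gives $\sigma R\sigma=-\gamma'(-1)/2\rho$. Therefore

$$
U=\frac{\gamma'(1)-\gamma'(-1)}{4\rho}\ge0. \tag{11}
$$

The right side of (10) is now at most $6\,\mathrm{tr}(K_+U)-3\,\mathrm{tr}\,U^2\le3\,\mathrm{tr}K_+^2$. This completes the proof of (4).

**The limit of heavy scalars.** Threshold corrections are evaluated at $h=0$. The inequalities extend to this point by continuity, first for $A<1$ and then for $A\le1$.

Let $\tilde X_{ij}=w_{ij}X_{ij}$, so that $B^o=h\tilde X+O(h^3)$. By eq. (11), the limiting $U$ satisfies

$$
\psi(\phi(A)+s\tilde X)=A+sX+s^2U+O(s^3).
$$

Applying $\phi$ and collecting the terms of order $s^2$ gives $w_{ij}U_{ij}=-\sum_k\phi[a_i,a_k,a_j]X_{ik}X_{kj}$, in terms of second divided differences. In particular,

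$$
U_{ii}=\frac1{3-\ln a_i}\sum_k|X_{ik}|^2\int_0^1\frac{x\,dx}{xa_i+(1-x)a_k}. \tag{12}
$$

We can now find every maximum. *At $h=0$ and for $K\ge0$, equality holds in (4) if and only if*

$$
AX=M^2X\qquad\text{and}\qquad X^2=6M^2K. \tag{13}
$$

By eq. (9), there is an $\epsilon>0$ with $-\psi'''\ge\epsilon(4-b)$ on $(0,4]$. Apply (7) to $-\psi+\epsilon(b-4)^4/24$. Eq. (6) with $K=0$ and $G=a^5/5$ gives $\Gamma_{a^4}(C)=8\,\mathrm{tr}[C^e(C^o)^4]$. At $h=0$, eq. (8) then yields

$$
3\,\mathrm{tr}K^2-\Lambda\ge3\|K-U\|^2+\frac\epsilon{12}\,\mathrm{tr}\big[(4-\phi(A))\tilde X^4\big].
$$

The last term vanishes only if $X$ acts within the eigenspace $A=1$. In that case $U=X^2/6$, and the first term vanishes only if $X^2=6K$. Conversely, these conditions give $\Lambda=\mathrm{tr}(KX^2)-\frac1{12}\mathrm{tr}X^4=3\,\mathrm{tr}K^2$.

In the approximation of eq. (5), condition (13) says that $\tilde t_L$ and $\tilde t_R$ are eigenstates of the soft masses with mass $M$, that $|X_t|=\sqrt6M$, and that all other entries of $X$ vanish. Only the phase of $X_t$ and the masses of the other sfermions remain free.

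It is useful to compare this with earlier maximizations. Ref. [14] varied the parameters of a single stop pair below a 1 TeV ceiling. Ref. [8] measured the finite correction $\Delta$ relative to the stop mass, and found $\Delta>3$ for $r=m_{\tilde c}/m_{\tilde t}\gtrsim3$. Eq. (5) implies $\Delta\le3+\ln r^2$ for $r\ge1$. The gain from flavour violation is therefore always smaller than the gain from raising the stops to the scharm mass. The extremum found in ref. [8] does grow like $\ln r^2$, so $M$ cannot be replaced by a stop mass in eq. (5).

External momentum does not spoil the bound on the scalar loops. For $u=f'/2$, the coefficient of $|\dot C_{ij}|^2$ in (6) is $\int_0^1dx\,\ln[xa_i+(1-x)a_j]$. A timelike momentum below threshold subtracts $x(1-x)p^2$ from the argument, which can only lower the result.

## 4 The lightest higgs in non-standard susy models

Supersymmetry was not used in proving eq. (4). In any renormalizable model, scalars lighter than $M$ raise the higgs mass by no more than they would at a common mass $e^{3/2}M$ without trilinear couplings.

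In the model with a singlet coupling $\lambda_SSH_uH_d$, the singlet vev enters the squark masses only through $X$. Eq. (5) therefore holds after adding the usual tree-level term $\lambda_S^2v^2\sin^22\beta$. Grand unified boundary conditions merely restrict the soft terms, so the bound covers them as well.

Fermions obey a companion inequality. *Let Weyl fermions have the mass matrix $\mathcal M=\mathcal M_0+hY$, with all masses at least $m>0$. Their one-loop potential $V_F$ satisfies*

$$
16\pi^2\,\partial_\rho^2V_F\le\mathrm{tr}(Y^\dagger Y)^2\,\ln\frac{Q^2}{m^2}. \tag{14}
$$

As before, we may set $Q=m=1$. We write

$$
V_F=-\frac{\mathrm{tr}f(\mathcal D^2)}{64\pi^2},\qquad
\mathcal D=\begin{pmatrix}0&\mathcal M\\\mathcal M^\dagger&0\end{pmatrix}.
$$

The Hermitian matrix $\mathcal D$ is an even constant plus $h$ times an odd constant. By eq. (6), $\partial_\rho^2\,\mathrm{tr}f(\mathcal D^2)=\Gamma_u(\mathcal D)/4\rho^2$, with $u(z)=4z^3(\ln z^2-1)$.

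No eigenvalue of $\mathcal D$ lies in $(-1,1)$, so we may replace $u$ by $-4z$ there. Both $u$ and $u'$ remain continuous. The new $u''$ vanishes for $|z|<1$ and equals $24z\ln z^2+16z$ outside, so it is non-decreasing. Eq. (7) gives $\Gamma_u\ge0$, which proves (14).

For example, consider any set of extra chiral multiplets whose only superpotential coupling to the higgs sector is $\frac12(\mathcal M_0+hY)_{ij}\Phi_i\Phi_j$. Neglecting D-terms, their quartic matrix is $Y^\dagger Y$. Eqs. (4) and (14) bound their contribution to (3) by

$$
\frac{v^2}{8\pi^2}\,\mathrm{tr}(Y^\dagger Y)^2\left(\ln\frac{M^2}{m^2}+3\right), \tag{15}
$$

where $M$ is the largest scalar mass and $m$ the smallest fermion mass. Formulas for vector-like matter with degenerate masses were given in ref. [15]. Eq. (15) applies to arbitrary masses, mixings and soft terms.

## 5 The resummed bound in the MSSM

We now bound the complete one-loop matching condition for $\lambda$ at $Q=M$, in the scheme of ref. [3]. We assume that the soft sfermion mass eigenvalues, $m_A$, $|\mu|$, $|M_1|$ and $|M_2|$ all lie between $m_0$ and $M$. Trilinears, mixing angles and phases are unrestricted. As usual in such a matching, terms of order $v^2/m_0^2$ are dropped. Define

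$$
L=\ln\frac{M^2}{m_0^2},\qquad c=\cos2\beta,\qquad\lambda_0=\tfrac14(g^2+g'^2)c^2 .
$$

The eigenvalues of $K$ are $y_f^2+d_{\tilde f}$. Here $y_f$ is the tree-level fermion mass divided by $v$, and $d_{\tilde f}=\frac c2(T_3g^2-\mathcal Yg'^2)$ for a left chiral superfield of hypercharge $\mathcal Y$.

*For $L\le8$, that is for mass ratios up to 54, the one-loop matching obeys*

$$
16\pi^2[\lambda(M)-\lambda_0]\le S+\Delta_{\rm reg}+\lambda_0(3g^2+g'^2)+\kappa L, \tag{16}
$$

*where*

$$
\begin{aligned}
S&=3\sum_{\tilde f}\left(y_f^2+d_{\tilde f}-\tfrac16\lambda_0\right)_+^2,\\
\Delta_{\rm reg}&=-\tfrac14g'^4-\tfrac12g^2g'^2-\left(\tfrac34-\tfrac16c^2\right)g^4,\\
\kappa&=\tfrac12(g^2+g'^2)^2+(1+c^2)g^4+c^2(g^4+g'^4).
\end{aligned}
$$

The sum runs over all complex sfermion fields, counting colour.

To prove this we bound each contribution, again with $M=1$. We need two loop integrals of the squared masses:

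$$
\ell_{ik}=-\int_0^1dx\,\ln[xa_i+(1-x)a_k]\ge0,\qquad
J_{ik}=\int_0^1\frac{x(1-x)\,dx}{xa_i+(1-x)a_k}.
$$

**Sfermions.** The potential and the higgs wave-function renormalization together contribute $\Lambda-\lambda_0\sum_{ik}|X_{ik}|^2J_{ik}$. We claim that

$$
\sum_{ik}|X_{ik}|^2J_{ik}\ge\mathrm{tr}\,U. \tag{17}
$$

By eq. (12), it suffices to show, for each pair of squared masses $a\le b\le1$, that

$$
\int_0^1\frac{dx}{xa+(1-x)b}\left[2x(1-x)-\frac x{3-\ln a}-\frac{1-x}{3-\ln b}\right]\ge0.
$$

Put $t=\ln(b/a)\le8$. Replacing the two denominators in the bracket by $3+t$ and $3$ can only decrease the integral. It then vanishes for $t=0$, and for $t>0$ it equals

$$
\frac{e^{-2t}P(t)}{3b(3+t)(1-e^{-t})^3},
$$

where

$$
\begin{aligned}
P(t)&=(9-t)e^{2t}-5t(t+2)e^t-(t^2+7t+9)\\
&=\sum_{n\ge4}\left[2^{n-1}(18-n)-5n(n+1)\right]\frac{t^n}{n!}.
\end{aligned}
$$

The coefficients are positive for $4\le n\le17$ and negative afterwards, so $P(t)/t^{17}$ decreases. Since $P(8)=e^{16}-400e^8-129>0$, we have $P>0$ on $(0,8]$, and (17) follows.

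Eqs. (10), (11) and (17) now bound the sfermion contribution by

$$
6\,\mathrm{tr}\left[(K-\tfrac16\lambda_0)U\right]-3\,\mathrm{tr}\,U^2\le S.
$$

**Charginos and neutralinos.** The nonzero singular values of $Y$ are $g\sin\beta$, $g\cos\beta$ and $\sqrt{(g^2+g'^2)/2}$, each occurring twice. By eq. (14), the potential contributes at most $[\frac12(g^2+g'^2)^2+(1+c^2)g^4]L$. In the basis of positive masses, the wave-function term is

$$
\lambda_0\sum_{ik}\Big\{\big[(m_i^2+m_k^2)|Y_{ik}|^2+2m_im_k\,\mathrm{Re}\,Y_{ik}^2\big]J_{ik}-|Y_{ik}|^2\ell_{ik}\Big\}.
$$

The Cauchy–Schwarz inequality gives $x(1-x)(m_i+m_k)^2\le xm_i^2+(1-x)m_k^2$, so $(m_i+m_k)^2J_{ik}\le1$. The term is therefore at most $\lambda_0\,\mathrm{tr}\,Y^\dagger Y=\lambda_0(3g^2+g'^2)$.

**The remaining terms.** These do not involve the trilinears, and we take them from eqs. (9), (10), (19) and (20) of ref. [3].

The change of regularization scheme gives $\Delta_{\rm reg}$. The heavy higgs doublet gives a non-positive constant plus a positive multiple of $\ln(m_A^2/M^2)$, so it may be dropped.

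Finally, the MSSM gauge couplings differ from the SM ones by logarithms of the mass eigenvalues. The sfermion, gaugino and higgsino logarithms are largest when all these masses equal $m_0$. They then shift $16\pi^2g^2$ by $4g^4L$ and $16\pi^2g'^2$ by $4g'^4L$. This contributes $c^2(g^4+g'^4)L$, of which $c^2(\frac12g^4+\frac56g'^4)L$ is due to sfermions. Adding all the contributions gives eq. (16).

## 6 The mass gap and the observed higgs boson

We take $\tan\beta\ge1$, so that $-1\le c\le0$. The bound on $16\pi^2\lambda(M)$ is convex in $c$: the tree-level term has second derivative about 42, that of $S$ exceeds $-2$, and the other terms are convex. Comparing the two endpoints shows that the maximum is at $c=-1$.

We evaluate it with the couplings of §2, neglecting the light fermion masses in $S$. Eq. (2) converts the result to a mass, which we round upward.

| | $M=1$ TeV | $M=3$ TeV |
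|---|---|---|
| $\lambda_0$ | 0.1347 | 0.1334 |
| $S$ | 7.502 | 6.057 |
| $\Delta_{\rm reg}+\lambda_0(3g^2+g'^2)$ | 0.054 | 0.053 |
| $\kappa$ | 0.661 | 0.642 |
| limit on $\lambda(M)$ | $0.1826+0.00419L$ | $0.1721+0.00406L$ |
| **limit on $m_h$ (GeV)** | $\mathbf{122.8+0.90}L$ | $\mathbf{126.6+0.82}L$ |
| limit for $m_0=M/2$ | 124.1 | 127.7 |
| limit for $m_0=M/3$ | 124.8 | 128.4 |

These limits are close to attainable values. For a degenerate spectrum with optimal stop mixing, $S$ is replaced by

$$
\tfrac92\left(2y_t^2+d_{\tilde t_L}+d_{\tilde t_R}-\tfrac13\lambda_0\right)^2,
$$

which is 7.235 at 1 TeV. Thus, at large $\tan\beta$ and with the other masses fixed, *no choice of sfermion parameters exceeds the degenerate benchmark by more than $(0.4+0.13L)$ GeV.*

At that benchmark the charginos and neutralinos contribute [3]

$$
-\tfrac94g^4-\tfrac76g^2g'^2-\tfrac7{12}g'^4+\lambda_0\left(g^2+\tfrac13g'^2\right)=-0.386,
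$$

and $m_h=121.6$ GeV. This is 1.2 GeV below the general limit at $L=0$. It exceeds the value of about 120 GeV quoted in ref. [1], where the mixing parameters were restricted to 1 TeV.

For $M=1$ TeV, the distance to the stability bound (1) is at least $(5.5-0.90L)$ GeV. For $M=3$ TeV a small gap remains if $m_0\ge M/2$. The measured mass, $125.20\pm0.11$ GeV [16], lies inside the gap for $M=1$ TeV and $m_0\ge M/3$, although close to its lower edge.

The gap refers to an absolutely stable SM vacuum. The metastability bound of ref. [1] is about 116 GeV at our top mass, and the benchmark above exceeds it.

The numbers carry uncertainties that the inequalities do not. An error of 0.7 GeV in $M_t$ moves the SM bound by 1.4 GeV, and moves the MSSM limit by less in the same direction. The logarithm $L$ is not resummed, and power corrections are neglected. Two-loop susy thresholds are also omitted. Scale variation puts their effect at up to 3 GeV for 1 TeV stops [4], which is comparable to the gap.

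We have not proved a bound at two loops, but eq. (13) shows where the leading correction to the limit must be evaluated. Let $F_1$ be the one-loop threshold of order $y_t^4$, and let $\mathcal E$ be the set (13). Let $\eta F_2$ be a correction that is continuous on a compact parameter region meeting $\mathcal E$. As $\eta\to0^+$, the maxima of $F_1+\eta F_2$ can accumulate only on $\mathcal E$, so

$$
\max(F_1+\eta F_2)=\max F_1+\eta\max_{\mathcal E}F_2+o(\eta).
$$

To first order, the shift of the global limit is therefore given by the flavour-conserving two-loop thresholds at maximal mixing, whose dominant terms are known [3–5].

## 7 Discussion and conclusions

The one-loop scalar contribution to the higgs mass is bounded by eq. (4) for any number of fields and any mass and trilinear matrices. In the MSSM this turns the maximal-mixing value into a proven one-loop limit over all soft terms, provided the susy scale is taken to be the heaviest up-squark mass. Flavour violation, CP violation and split squark masses cannot exceed that limit. The same argument bounds fermion loops and vector-like matter.

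Eq. (16) extends the result to the complete one-loop matching condition. It replaces a scan of the MSSM by a formula in the largest and smallest mass parameters. At this order, the separation proposed in ref. [1] holds between an absolutely stable SM and every MSSM with mass parameters between $1/3$ and 1 TeV.
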